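\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}

\title{Simple quotients of small degree of $[3,5,3]^+$, and hyperbolic manifolds associated with $L_6(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Jones, Long and Mednykh classified the normal subgroups of $\Delta=[3,5,3]^+$ with quotient $L_2(q)$. We show that their list contains every finite simple quotient of $\Delta$ with a faithful projective representation of degree at most $5$, in any characteristic. This bound is sharp: for each prime $p\ne2,3,19$ we construct a quotient $L_6(p)$ or $L_6(p^2)$, and we find the isometry groups of the associated hyperbolic $3$-manifolds. No further simple quotients arise in degree $6$ when $p\ge5$, or in degree $7$ when $p\ge7$.
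\end{abstract}

\section{Introduction}

Let $\Gamma=[3,5,3]$ be the symmetry group of the icosahedral tessellation $\cal I$ of hyperbolic space ${\cal H}^3$, let $\Omega$ be its normaliser in ${\rm Iso}\,{\cal H}^3$, and let $\Delta$ and $\Omega^+$ be their orientation-preserving subgroups. By~\cite{GM,MM}, $\Omega^+$ has the least covolume of any Kleinian group. The finite quotients of $\Omega^+$, and of its perfect subgroup $\Delta$ of index $2$, therefore play in dimension $3$ the part played by Hurwitz groups in dimension $2$.

Paoluzzi~\cite{Pao} and Torstensson~\cite{Tor} decided which groups $L_2(q)$ are quotients of $\Delta$ and of $\Omega^+$. Jones, Long and Mednykh~\cite[Theorem~1.1]{JLM} then found all the normal subgroups $K$ with $\Delta/K\cong L_2(q)$; the resulting chiral polytopes are studied in~\cite{LMO}. Three of these subgroups will be important here: $K_0$, with quotient $L_2(11)$, and $K_1$ and $K_2$, with quotient $L_2(9)\cong A_6$. Conder, Martin and Torstensson~\cite{CMT} showed that all large alternating groups are also quotients.

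For Hurwitz groups there is a detailed theory in degrees up to $7$~\cite{DTZ,TV}. We know of no counterpart for $\Delta$, although Jambor's algorithm~\cite{Jam} is applicable in degree $3$. We will consider degrees $n$ and characteristics $p\ge0$ such that
\begin{equation}\label{range}
n\le5,\qquad\hbox{or}\quad n=6\hbox{ and }p\ne2,3,\qquad\hbox{or}\quad n=7\hbox{ and }p\ne2,3,5.
\end{equation}

\begin{thm}\label{main}
Let $\Delta/K$ be a finite simple group with a faithful projective representation of degree $n$ in characteristic $p$, where \eqref{range} holds. Then either $\Delta/K\cong L_2(q)$ for some $q$, so that $K$ is listed in~\cite[Theorem~1.1]{JLM}, or $K$ is one of the following subgroups, all of which exist:
\vskip2pt
\noindent{\rm(a)} for each prime $p\equiv1$ {\rm mod}~$(3)$ with $p\ne19$, two normal subgroups with quotient $L_6(p)$;
\vskip2pt
\noindent{\rm(b)} for each odd prime $p\equiv2$ {\rm mod}~$(3)$, one normal subgroup with quotient $L_6(p^2)$.
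\end{thm}

Thus $6$ is the least degree, over all fields, of a simple quotient other than $L_2(q)$. There is one new kernel for each prime of $\Q(\sqrt{-3})$ not dividing $2$, $3$ or $19$, and the smallest new quotient is $L_6(7)$. In contrast, the quotients $L_2(q)$ are governed by the quartic field $\Q\bigl(\sqrt{3+2\sqrt5}\bigr)$ of discriminant $-275$. The following is immediate.

\begin{cor}
Let $q$ be a power of a prime $p$. Then $\Delta$ has no quotient $PSp_4(q)$, and no quotient $L_n(q)$ or $U_n(q)$ with $3\le n\le5$. If $p\ge5$ it has no quotient $PSp_6(q)$ or $U_6(q)$. If $p\ge7$ it has no quotient $G_2(q)$, $\Omega_7(q)$, $L_7(q)$ or $U_7(q)$.
\end{cor}

We deduce Theorem~\ref{main} from a classification of representations. Call an irreducible projective representation of $\Delta$ {\sl standard\/} if it is a composition factor of a tensor product of projective representations, each of which either has degree $2$ or factors through some $\Delta/K_j$.

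\begin{thm}\label{reps}
Assume \eqref{range}. Every irreducible projective representation of $\Delta$ of degree $n$ over $\C$ or $\overline F_p$ is standard, apart from exactly four exceptions when $n=6$ and $p\ne19$.
\end{thm}

The exceptions are given explicitly in \S5.3. Proper normal subgroups of $\Delta$ are torsion-free~\cite[\S2]{JLM}, so each new kernel gives a closed manifold ${\cal H}^3/K$ with a tessellation ${\cal I}/K$.

\begin{thm}\label{norm}
Each subgroup $K$ in Theorem~\ref{main}{\rm(a)} or {\rm(b)} is normal in $\Omega^+$.
\vskip2pt
\noindent{\rm(a)} The two subgroups with quotient $L_6(p)$ are conjugate in $\Gamma$. They give a chiral pair of manifolds with almost simple isometry group $\Omega^+/K=L_6(p).2$.
\vskip2pt
\noindent{\rm(b)} The subgroup with quotient $L_6(p^2)$ is normal in $\Gamma$. Its tessellation is reflexible, and its manifold has almost simple isometry group $\Omega/K=L_6(p^2).2^2$.
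\end{thm}

We have not classified the representations of degree $6$ in characteristics $2$ and $3$, or those of degree $7$ in characteristics $2$, $3$ and $5$.

After some preliminaries in \S2, we treat degrees up to $5$ in \S3. In \S4 we reduce degrees $6$ and $7$ to problems about $2\times2$ matrices, which are solved in \S\S5--6. The proofs of the theorems are completed in \S\S7--8, and \S9 contains a table of the complex representations.

\section{Properties of $\Delta$ and related groups}

The group $\Delta$ has generators $\alpha,\beta,\gamma$ of orders $3,5,3$, for which $x=\alpha\beta$, $y=\beta\gamma$ and $z=\alpha\beta\gamma$ are involutions. Since $\alpha=zy$, $\gamma=xz$ and $\beta=yzx$, it is the quotient of
\[W=\langle x,y,z\mid x^2=y^2=z^2=(zy)^3=(xz)^3=1\rangle\]
by the relation $c^5=1$, where $c=yzx$. We also write $\alpha=zy$ and $\gamma=xz$ in $W$. The subgroups $\Delta_0=\langle\alpha,\beta\rangle$ and $\Delta_1=\langle\beta,\gamma\rangle$ are isomorphic to $A_5$. The half-turn $r\in\Omega^+\setminus\Delta$ fixes $z$ and transposes $x$ and $y$. As $\langle\alpha,\gamma\rangle$ has index at most $2$ in the perfect group $\Delta$, it equals $\Delta$.

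Let $k=\C$ or $\overline F_p$. A projective representation of $\Delta$ lifts to a linear representation of $W$: lift $x,y,z$ to involutions, and adjust the signs of $x$ and $y$. The lift is unique up to a simultaneous {\sl change of sign\/} of $x,y,z$. A $kW$-module $V$ is {\sl admissible\/} if it is irreducible of dimension $n\ge2$ and $c^5$ is scalar. None of $\alpha$, $\gamma$, $c$ is then scalar.

Let $\chi(T)$ be the characteristic polynomial of $c$ on $V$, and let $d$ be the common rank of $1-x$, $1-y$ and $1-z$. Their images span $V$, so after a change of sign we have $n/3\le d\le n/2$.

The projective representation of $\Delta_0$ lifts to $SL_2(5)$. If $\tilde x,\tilde\alpha,\tilde\beta$ are the lifts of $x,\alpha,\beta$ of orders $4,3,5$, then on $V$ we have $x=\epsilon\tilde x$ and $\alpha=\eta\tilde\alpha$ with $\epsilon^4=\eta^3=1$. Hence
\[c=\theta\tilde\beta,\qquad \theta=\pm\epsilon/\eta,\qquad\theta^{12}=1,\qquad\theta^n=(-1)^d.\]
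The central involution of $SL_2(5)$ acts as $\theta^6$, and the spectrum of $\tilde\beta$ is closed under inversion. The same holds for $\Delta_1$, with the same $\theta$. We write $\zeta$ and $\omega$ for primitive fifth and cube roots of unity.

Let $Y_1,\ldots,Y_4$ be the Galois conjugates of the inclusion $\Delta<PGL_2(\C)$. They are inequivalent and Zariski dense, so by Goursat's lemma every subgroup of finite index in $\Delta$ is dense in $PGL_2(\C)^4$. Hence the tensor products of symmetric powers of distinct $Y_i$ with an irreducible projective representation of finite image are irreducible and pairwise inequivalent. By~\cite{Atl}, the irreducible complex projective representations of $A_6$ of degrees $2$ to $7$ are four of degree $3$, two each of degrees $4$ and $5$, and six of degree $6$ (two of $3.A_6$ and four of $6.A_6$). For $L_2(11)$ there are two each of degrees $5$ and $6$.

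We will use three known facts. Two operators with quadratic minimal polynomials act irreducibly only in dimension at most $2$. If two $2\times2$ matrices $P,Q$ have no common eigenvector, then $1,P,Q,QP$ are linearly independent, and the pair is determined up to conjugacy by its {\sl invariants\/} $\tr P$, $\tr Q$, $\det P$, $\det Q$ and $\tr PQ$. Finally, Scott's inequality~\cite{Sco}, applied to $yzxc^{-1}=1$, states that every $kW$-module $N$ of finite dimension satisfies
\begin{equation}\label{scott}
3\dim N^z+\dim N^c\le2\dim N+\dim N^W+\dim(N^*)^W.
\end{equation}
Its use on tensor squares follows~\cite{DTZ}.

To pass between characteristics we identify $\C$ with $\overline\Q_p$, with valuation ring $\cal O$.

\begin{lem}\label{lift}
Suppose that $m$ polynomial equations over $\cal O$ in $N$ unknowns have a solution over $\overline F_p$ at which the solution set has dimension $N-m$. Then this solution lifts to $\cal O$.
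\end{lem}

\noindent{\sl Proof.} By adding linear equations we may assume that $m=N$. Work over a complete discrete valuation ring ${\cal O}_0\subset\cal O$ containing the data. The completed local ring at the solution is finite over ${\cal O}_0$, and has dimension at least $1$ by Krull's theorem. It therefore admits an ${\cal O}_0$-algebra homomorphism to $\cal O$.\hfill$\square$

\medskip

We will repeatedly use the following {\sl counting argument}. Suppose that the modules under consideration are determined by solutions of a system of equations, that solutions over $\overline F_p$ lift, and that there are at most $m$ solutions over $\C$. If $m$ inequivalent standard complex modules provide solutions, then all these modules are standard, in every characteristic.

\section{Representations of degree at most $5$}

Here $p$ is arbitrary. We prove that every admissible module with $d\le2$ and $d\le n/2$ is standard. This covers $n\le5$ and part of the case $n=6$.

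Say that $V$ has {\sl reflection type\/} if $(1+\alpha+\alpha^2)(1-z)$ and $(1+\gamma+\gamma^2)(1-z)$ both vanish on $V$. Suppose that one does not, say the second, by the symmetry $r$. This element is the alternating sum over $\langle x,z\rangle\cong S_3$. Its image lies in the images of both $1-x$ and $1-z$, so $n<3d$. Moreover the projective cover of the sign module is an $S_3$-summand of $V$. On this summand, $\gamma=1$ and $1-z$ has rank $1$ if $p\ne3$; if $p=3$ it is the signed permutation module, and $1-z$ has rank $2$. It follows that $d=2$, and that
\begin{equation}\label{rank2}
\gamma-1\hbox{ has rank $2$, and $\gamma$ has minimal polynomial }T^3-1.
\end{equation}
If $n=4$ then $\alpha$ and $\gamma$ are not both quadratic, so we may again assume \eqref{rank2}. It therefore suffices to treat reflection type with $n\ne4$, and \eqref{rank2} with $n=4$ or $5$.

If $n=5$ then $\theta=1$, and $\dim V^c\le1$ by \eqref{scott}. Thus $\chi=T^5-1$, unless $p\ne5$ and $\zeta^{\pm1}$ have two-dimensional eigenspaces.

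\subsection{Modules of reflection type}

Put $L=(1-z)V$. The maps $y-1$ and $x-1$ identify $L$ with $(1-y)V$ and $(1-x)V$, each with inverse $z-1$. Hence $V$ is a quotient, by a trivial submodule, of the reflection module $L^3$ with block Cartan matrix
\[\begin{pmatrix}2&-1&P\\-1&2&-1\\Q&-1&2\end{pmatrix},\qquad P,Q\in{\rm End}\,L.\]
Here $y$, $z$ and $x$ subtract the first, second and third rows from the respective coordinates. (Such block modules occur in middle convolution~\cite{DR}.) Eliminating the first coordinate identifies the $T$-eigenspace of $c$ on $L^3$ with the kernel of
\begin{equation}\label{refl}
\begin{pmatrix}T^2+T+1&T(P-T-1)\\(T+1)Q-1&T+1-TQ\end{pmatrix}.
\end{equation}
The characteristic polynomial of $c$ on $L^3$ is
\begin{equation}\label{RS}
\det(T^3+RT^2+ST+1),\qquad R=1+Q-QP,\quad S=1+P-QP.
\end{equation}

Suppose that $d=1$. Then $\chi=(T-\theta)^{n-2}(T^2-t\theta T+\theta^2)$, where $t^2+t=1$ and $\theta^n=-1$. Each such polynomial determines $P-Q$ and gives a monic quadratic equation for $Q$. Up to sign there are therefore at most four modules with $n=2$, and these are the $Y_i$; in particular the $Y_i$ are defined over $\cal O$. There are at most twelve with $n=3$. The four $S^2Y_i$ (with $\theta=-1$) and the eight from $\Delta/K_1$ and $\Delta/K_2$ (necessarily with $\theta\ne-1$) account for them, so the counting argument applies.

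Now let $d=2$ and $n\ge5$. Then $P$ and $Q$ have no common eigenvector, since otherwise $n\le3$. If $T^2+T+1\ne0$, a two-dimensional kernel in \eqref{refl} would give a linear relation between $1,P,Q$ and $QP$. Such an eigenspace therefore has dimension at most $1$.

If $n=5$ then \eqref{RS} equals $(T-1)(T^5-1)$. Thus $\tr R=\tr S=-1$, $\det R=\det S=1$ and $\det(R-S)=4$. This gives $\tr P=\tr Q=a$, say, with $\tr QP=a+3$, and
\[\det P+\det Q=a^2-a+1,\qquad \det Q\,(\det P-a+1)=3=\det P\,(\det Q-a+1).\]
Either $a=1$, giving at most two solutions, or $\det P=\det Q$, giving at most four in any characteristic. The four $S^4Y_i$ and the two modules from $\Delta/K_0$ account for these.

If $n=6$ then $c$ has an eigenspace of dimension at least $2$, since $c^5$ is scalar. By \eqref{scott} its eigenvalue is not $1$, so $p\ne3$ and it is $\theta=\omega$. By \eqref{refl} its dimension is the sum of the nullities of $P+\omega^2$ and $Q+\omega$. Both nullities must be $1$, so $\chi=(T-\omega)(T^5-\omega^5)$. These two conditions, with the values of $\tr R$ and $\tr S$, express all five invariants in terms of $a=\tr P$. The equation $\det Q\det(P-1)=\det(R-1)$ is then quadratic in $a$, with leading coefficient $-\omega^2$. The two choices of $\omega$ give at most four solutions, and the four modules from $3.A_6$ account for them.

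\subsection{Modules on which $\gamma-1$ has rank $2$}

Assume \eqref{rank2}, with $n=4$ or $5$. As an $\langle x,z\rangle$-module, $V$ is the sum of a module on which $x=z$ and either the two-dimensional irreducible module ($p\ne3$) or the signed permutation module ($p=3$, after a change of sign if $n=4$). In each case there are $h\in V$ and $f\in V^*$ with
\[x=z-hfz-zhf-zhfz,\qquad f(h)=2,\quad f(zh)=-1.\]
Let $a,b,b',e$ be the values of $\varphi(g)=f(gh)$ at $g=y,yz,zy,zyz$. For any values of these parameters, the same formula with $h=1$ and $f=\varphi$ makes the group algebra $k\langle y,z\rangle$ into a $W$-module. The module $V$ is its quotient by the largest left ideal $I$ on which $\varphi$ vanishes.

Since $c-y$ has rank $2$, we find $\chi=(T-1)^{n-4}\chi_4$, where, with $\sigma=a+e$,
\begin{align*}
\chi_4&=\det\begin{pmatrix}T^2+(a+b')T&(b+e)T+1\\b'T-1&T^2+eT+1\end{pmatrix}\\
&=T^4+(\sigma+b')T^3+(1+ae-bb')T^2+(\sigma+b)T+1.
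\end{align*}
For $T\ne\pm1$ the kernel of this matrix is isomorphic to the $T$-eigenspace. We have $\theta^4=1$, and we first remove three special cases.

\begin{enumerate}
\item Suppose that $n=4$, $p=3$ and $\theta^2=-1$. The module $N=\Lambda^2V\otimes{\rm sgn}$ has $\dim N^z=4$ and $\dim N^c\ge2$. By \eqref{scott}, $\gamma$ preserves a symplectic form. This is impossible, since it has Jordan blocks of sizes $3$ and $1$.

\item Suppose that $p\ne5$ and that $\theta\zeta^{\pm1}$ are double eigenvalues. The matrix vanishes at $\lambda=\theta\zeta$, so $\chi_4=(T-\lambda)^2(T^2-\lambda^{-1}T+\lambda^{-2})$. This forces $p=3$ and $\theta^2=-1$, which has been excluded.

\item Suppose that $n=4$, $p\ne5$ and $\tilde\beta$ has spectrum $1,1,\zeta^{\pm1}$. The Brauer characters of $SL_2(5)$ give $\theta^2=1$. The space $N$ of quadratic forms has $\dim N^z=6$ and $\dim N^c=4$, while $\dim(N^*)^W\le1$ since $N^*\le V\otimes V$. By \eqref{scott} there is an invariant quadratic form, nondegenerate by irreducibility. Thus $\alpha,\gamma\in SO_4=SL_2\circ SL_2$, and $V$ is standard.
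\end{enumerate}

In all other cases $\chi_4=T^4+\theta T^3+\theta^2T^2+\theta^3T+1$, so $\sigma$ determines $b$, $b'$ and $ae$. Put $s=\theta+\theta^3$. The factors of the group determinant of $\varphi$ are
\[\Theta_+=1+s-\sigma,\qquad\Theta_-=3+s-3\sigma,\qquad\Theta_2=3\sigma^2+(3-4s)\sigma+s^2-2s+3\theta^2.\]
If $n=5$ then $I$ is the sign module, so $\Theta_-=0$. If $n=4$ then $\Theta_2=0$ or $\Theta_+=\Theta_-=0$; for $p=3$ note that $\Theta_2=\Theta_+\Theta_-$. Thus $\sigma$ is a root of $\Theta_2\Theta_-$ when $\theta=1$, and of $\Theta_2\Theta_+$ otherwise. This polynomial is nonzero outside case~1, so there are at most six solutions for each $\theta$.

For $\theta=\pm1$, four are provided by the $Y_i\otimes Y_j$ with different values of $t$, and two by the five-dimensional modules for $\Delta/K_1$ and $\Delta/K_2$ with $\tr\gamma=2$. For $\theta^2=-1$, four are provided by the $S^3Y_i$, and two by the four-dimensional modules for these quotients with $\tr\gamma=1$. The counting argument finishes the proof.\hfill$\square$

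\section{The eigenvalue equations}

From now on $p\ne2,3$. Let $V$ be admissible, with $z$-eigenspaces $V^\pm$.

\subsection{Four linear maps}

Write $V_1=(1-\alpha)V=k^2\otimes H_1$ and $V_2=(1-\gamma)V=k^2\otimes H_2$, where $z$ acts on both as $z_0$, and $y$ acts on $V_1$ and $x$ on $V_2$ as $y_0$, with
\[z_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad y_0=\frac12\begin{pmatrix}-1&1\\3&1\end{pmatrix}.\]
Put $m_i=\dim H_i$. The projections $V_2\to V_1$ along $V^\alpha$ and $V_1\to V_2$ along $V^\gamma$ commute with $z$, so we may write them as ${\bf P}=\diag(P/3,-P')$ and ${\bf Q}=\diag(Q/3,Q')$. For any maps $P,P':H_2\to H_1$ and $Q,Q':H_1\to H_2$, the matrices
\begin{equation}\label{M}
x=\begin{pmatrix}z_0&0\\(y_0-z_0){\bf Q}&y_0\end{pmatrix},\quad
y=\begin{pmatrix}y_0&(y_0-z_0){\bf P}\\0&z_0\end{pmatrix},\quad
z=\begin{pmatrix}z_0&0\\0&z_0\end{pmatrix}
\end{equation}
make $M=V_1\oplus V_2$ into a $W$-module. Addition identifies $V$ with $M/M_0$, where $M_0\cong\ker(1-{\bf PQ})$ is the common fixed space of $\alpha$ and $\gamma$. Thus
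\[\dim V^+=m_1+m_2-\dim\ker(PQ-9),\qquad \dim V^-=m_1+m_2-\dim\ker(P'Q'+1).\]
Projecting submodules to $V_1$ and $V_2$ shows that $M/M_0$ is irreducible precisely when the quadruple is {\sl simple\/}, meaning that the four maps preserve no proper nonzero pair of subspaces of $H_1,H_2$. On $M_0$ we have $c=z$, so $M$ and $V$ have isomorphic $T$-eigenspaces for $T\ne\pm1$.

Put $\mu=(1+T)/(2\sqrt T)$ and $\nu=(1-T)/(2\sqrt T)$. For $v=(\phi,-\phi',-\psi/\sqrt T,\psi'/\sqrt T)\in M$, the equation $zxv=Tyv$ is equivalent to
\begin{equation}\label{E}
\mu(\phi'+3\phi)=P\psi,\quad\nu(\phi'-\phi)=P'\psi',\quad
\mu(\psi'+3\psi)=Q\phi,\quad\nu(\psi'-\psi)=Q'\phi'.
\end{equation}
If $D(T)$ is the determinant of this system then $\det(1-Tc^{-1}|M)=T^{m_1+m_2}D(T)$. Expanding at $0$ and $\infty$ gives
\begin{equation}\label{trace}
4\tr(c^{\pm1}|M)=\tr(PQ+9P'Q')\pm\tr(PQ'+P'Q).
\end{equation}
For $T\ne\pm1$ the first two equations in \eqref{E} determine $\phi$ and $\phi'$, and the others become
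\begin{equation}\label{E2}
\begin{split}
\mu(QP'+4\mu\nu)\psi'&=\nu(QP-12\mu^2)\psi,\\
\nu(Q'P+4\mu\nu)\psi&=\mu(4\nu^2-3Q'P')\psi'.
\end{split}
\end{equation}

Let $\lambda$ be an eigenvalue, with $\lambda^6\ne1$, whose eigenspace has dimension at least $2$. Put $\tau=\lambda+\lambda^{-1}$, so that $\tau\ne\pm1,\pm2$. The values $\mu_0,\nu_0$ of $\mu,\nu$ at $\lambda$ satisfy $4\mu_0^2=\tau+2$ and $4\nu_0^2=\tau-2$. In the rest of this section we assume that $m_1=m_2=2$.

\subsection{Degenerate eigenvalues}

Call $\lambda$ {\sl degenerate\/} if one of $\phi,\phi',\psi,\psi'$ vanishes for some eigenvector. The system \eqref{E} is symmetric under $(\phi,\phi',P,P')\leftrightarrow(\psi,\psi',Q,Q')$, and a change of sign exchanges primed and unprimed components, so we consider the case $\phi'=0$.

Then $\psi'=\psi$, and $P\psi=3\mu_0\phi$, $P'\psi=-\nu_0\phi$, $Q\phi=4\mu_0\psi$. Thus $P$, $P'$ and $Q$ preserve the pair of lines $\langle\phi\rangle,\langle\psi\rangle$, so $Q'$ does not. Also $PQ$ has the eigenvalue $3(\tau+2)\ne9$.

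\begin{lem}\label{deg}
Suppose in addition that $PQ$ has the eigenvalue $9$. Then the $\lambda$-eigenspace has dimension exactly $2$, and the $T$-eigenspace has dimension at most $1$ whenever $T\ne\lambda$ and $T^6\ne1$. In suitable bases $Q'_{21}=1$, and for some $b$ we have
\[P=\diag(3\mu_0,3),\qquad Q=\diag(4\mu_0,3),\qquad P'=\diag(-\nu_0,b).\]
\end{lem}

\noindent{\sl Proof.} Using eigenvectors of $PQ$ we obtain this form, except that $P'_{12}$ might be nonzero. Consider a $T$-eigenvector with $T^6\ne1$ and second coordinate $\psi'_2=0$. By \eqref{E2} it has $\psi_2=0$, and hence $\phi_2=\phi_2'=0$. The last equation of \eqref{E} now gives $\phi'=0$. It follows that $\nu/\mu=\nu_0/\mu_0$, so $T=\lambda$ and the vector is a multiple of the given one. This proves the claims about dimension. Finally, some $\lambda$-eigenvector has $\psi'_2\ne0$, and the first coordinate of the first equation in \eqref{E2} gives $P'_{12}\psi'_2=0$.\hfill$\square$

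\subsection{Nondegenerate eigenvalues}

If $\lambda$ is nondegenerate, its eigenspace has dimension $2$, and we use $\phi$ and $\psi$ to identify it with $H_1$ and $H_2$. Then $\phi'=F\phi$ and $\psi'=G\psi$ for invertible matrices $F,G$, and
\begin{equation}\label{FG}
P=\mu_0(F+3),\quad Q=\mu_0(G+3),\quad P'=\nu_0(F-1)G^{-1},\quad Q'=\nu_0(G-1)F^{-1}.
\end{equation}
The quadruple is simple if and only if $F$ and $G$ have no common eigenvector. For general $T$ put $a=\nu/\nu_0$, $b=\mu/\mu_0$, $\phi'=F\phi''$ and $\psi'=G\psi''$. Then \eqref{E} becomes
\begin{equation}\label{E3}
\begin{aligned}
F(b\phi''-\psi)&=3(\psi-b\phi),&\qquad F(a\phi''-\psi'')&=a\phi-\psi'',\\
G(b\psi''-\phi)&=3(\phi-b\psi),& G(a\psi''-\phi'')&=a\psi-\phi''.
\end{aligned}
\end{equation}
Define $\Pi(X)=\det(X-F)\det(X-G)$ and $\Xi=\det(FG+3F+3G-3)$.

\begin{lem}\label{fac}
Let $T=-\omega/\lambda\ne\lambda$ and $\kappa=(ab-1)/(a^2-1)$. Then $\kappa^2=3(2-\tau)/(2+\tau)$, and
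\[D(T)=\frac{(2+\tau)^2(\tau-T-T^{-1})^2}{256}\cdot\frac{\Pi(\kappa)\,\Xi}{\Pi(0)}.\]
If $\Xi\ne0$ and the $T$-eigenspace has dimension $2$, then $\kappa$ is an eigenvalue of both $F$ and $G$.
\end{lem}

\noindent{\sl Proof.} For this $T$ we have $(ab-1)^2=3(1-b^2)(a^2-1)$, which gives $\kappa^2$. The vector $(\phi,\phi'',\psi,\psi'')=(v,v,bv,av)$ satisfies the first line of \eqref{E3} identically, and both equations in the second line reduce to $(G-\kappa)v=0$. There is a symmetric statement for $F$.

Scalar operations on block rows and columns therefore make the system block triangular. Its diagonal blocks are $F-\kappa$, $G-\kappa$, and a $2\times2$ block matrix with one row linear in $F$ and the other linear in $G$. Since the entries in each row commute, the last block has determinant $\det l(F,G)$, for a polynomial $l$ of bidegree $(1,1)$ which is independent of the size of $F$ and $G$. We find it from the scalar case, where
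\begin{align*}
D&=16\mu^2\nu^2-\nu^2PQ-9\mu^2P'Q'+\mu\nu(PQ'+P'Q)+PQP'Q'\\
&=\mu_0^2(\nu_0^2-\nu^2)(F-\kappa)(G-\kappa)(FG+3F+3G-3)/(FG).
\end{align*}
This proves the formula. The last assertion follows from the triangular form, since neither $F$ nor $G$ is scalar.\hfill$\square$

\section{Representations of degree $6$}

By \S3 we may assume that $\dim V^\pm=3$, so $\theta^6=-1$. The composition factors for $SL_2(5)$ then have dimensions $6$, or $4+2$, or $2+2+2$, giving $m_i=2$, $2$ or $3$. Some eigenspace of $c$ has dimension at least $2$, and its eigenvalue satisfies $\lambda^{30}=-1$, so $\lambda^6\ne1$.

We cannot have $m_1=m_2=3$, since $\alpha$ and $\gamma$ would be quadratic. If $m_1=3$ and $m_2=2$ then $V_1=V$, so $QP=9$ and $Q'P'=-1$. Now \eqref{E2} gives
\[(QP'+4\mu_0\nu_0)(Q'P+4\mu_0\nu_0)=3(1-\tau^2)\ne0.\]
Thus $QP'$ and $Q'P$ commute, and a common eigenvector contradicts simplicity. By symmetry, $m_1=m_2=2$. There remain two possibilities.

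\smallskip
\noindent{\sl Type I}: $\chi=(T-\theta)(T^5-\theta^5)$. We take $\lambda=\theta$, so $\tau=0$ or $\tau^2=3$. This includes the case $p=5$.

\smallskip
\noindent{\sl Type II}: $p\ne5$, both restrictions to $SL_2(5)$ split as $4+2$, and $\tilde\beta$ has spectrum $\zeta^{\pm1},\zeta^{\pm1},\zeta^{\pm2}$. We take $\lambda=\theta\zeta$, which is nondegenerate by Lemma~\ref{deg}.

\smallskip
A tensor product of complex modules of dimensions $2$ and $3$ has the spectrum of type I when their values of $t$ in \S3.1 agree, and that of type II otherwise.

Let $9,U_+$ be the eigenvalues of $PQ$, and let $9,U_-$ be those of $-9P'Q'$. By \eqref{trace},
\[U_+-U_-=2(\tr c+\tr c^{-1}).\]
In type I we may therefore write $U_\pm=u+6\pm\tau$, and \eqref{M} gives
\begin{equation}\label{petrie}
4\tr(\gamma\alpha^{\pm1}|V)=2u+6\pm\tr(PQ'-P'Q).
\end{equation}

Suppose that $\lambda$ is nondegenerate. We take determinants in \eqref{FG}, and use the identity
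\[FG+3F+3G-3=(F+3)(G+3)-12=4FG-3(F-1)(G-1).\]
This yields
\begin{equation}\label{vals}
\begin{gathered}
\Pi(-3)=\frac{144\,U_+}{(2+\tau)^2},\qquad \Pi(1)=\frac{16\,U_-\Pi(0)}{9(2-\tau)^2},\\
\Xi=\frac{48(1-\tau)(U_+-6-3\tau)}{(2+\tau)^2}=\frac{16(1+\tau)(U_--6+3\tau)\Pi(0)}{3(2-\tau)^2}.
\end{gathered}
\end{equation}
Write $\Pi=X^4-e_1X^3+e_2X^2-e_3X+e_4$ and $\rho=\det F+\det G$. The trace of $PQ$ gives
\begin{equation}\label{h}
\tr FG=4(9+U_+)/(2+\tau)-3e_1-18.
\end{equation}
By \eqref{trace}, the quantity $Z=\tr(PQ'+P'Q)/(\mu_0\nu_0)$ satisfies
\begin{equation}\label{Z}
Z=e_1-4+\frac{3\rho(e_2-\rho-\tr FG)-3e_3}{e_4}=\frac{8(\tr c-\tr c^{-1})}{\lambda^{-1}-\lambda}.
\end{equation}
Also $\rho$ is a root of the cubic resolvent of $\Pi$:
\begin{equation}\label{res}
\rho^3-e_2\rho^2+(e_1e_3-4e_4)\rho-(e_1^2e_4+e_3^2-4e_2e_4)=0.
\end{equation}
A root of the resolvent determines an unordered factorisation of $\Pi$ into two quadratics. Hence $\Pi$, $\rho$ and $U_+$ determine at most two modules, related by $F\leftrightarrow G$.

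\subsection{Type I, degenerate case}

We show that there are finitely many such modules, and none over $\C$. By symmetry we may use Lemma~\ref{deg}. Then $U_+=6+3\tau$, so $u=2\tau$ and $U_-=6+\tau$. Put $\ell=(\tau-2)/(\tau+2)$, and define parameters $A,B,C,E$, which determine $V$, by
\[Q'_{11}=-A/\nu_0,\qquad b=\nu_0B/\mu_0,\qquad Q'_{22}=\mu_0C/\nu_0,\qquad\det Q'=-\mu_0E/\nu_0^2.\]
The determinant and trace of $P'Q'$, together with \eqref{trace}, give
\begin{equation}\label{d1}
9BE=6+\tau,\qquad9(A+BC)=-15-\tau,\qquad3(C-A+\ell B)=2-\tau.
\end{equation}
By \eqref{E2} a second $\lambda$-eigenvector can be scaled so that $\psi_2=\tau+2+3B$ and $\psi_2'=3(1-\tau)$. Eliminating $\phi_1'$ from the last equation of \eqref{E} then gives
\begin{equation}\label{d2}
(4\tau-1+3B)(\tau-2-3A)+3(\ell^{-1}-3B)\bigl((\tau-2)C-3E\bigr)=0.
\end{equation}
Evaluating $D/\nu$ at $T=1$ gives
\begin{equation}\label{d3}
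9(\ell AB+E)=J,\qquad\hbox{where } J=2(\tau+1)(\tau-2)^2(\tau^2+\tau-1).
\end{equation}

From \eqref{d1} we have $9(1+BC)(B+1)=9-4\tau B-9\ell B^2$. Multiplying \eqref{d2} by $B$, and \eqref{d3} by $B(B+1)$, we therefore obtain
\begin{gather*}
4\tau\bigl((\tau+2)B-\ell^{-1}\bigr)+3(3B+\tau+2)(1-\ell B^2)=0,\\
-\ell B^2(9-4\tau B-9\ell B^2)+(B+1)\bigl((6+\tau)(1-\ell B^2)-JB\bigr)=0.
\end{gather*}
The cubic has leading coefficient $-9\ell\ne0$, and $B$ determines $A,C,E$ through \eqref{d1} and \eqref{d3}. This proves finiteness.

Now let $k=\C$. If $\tau=0$ the cubic has roots $\pm i$ and $-2/3$, at which the quartic takes the values $-8\pm8i$ and $62/9$. Otherwise, after a Galois conjugation, $\tau=\sqrt3$. With $B=(2+\tau)X$, the two equations imply
\[9X^3+3X^2+(21+8\tau)X+15+8\tau=0,\qquad(16+13\tau)X^2+(2+2\tau)X-6-\tau=0.\]
Both roots of the quadratic are real and exceed $-3/5$, whereas the cubic is increasing and is positive at $-3/5$. Thus there is no solution over $\C$.

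\subsection{Type I, nondegenerate case}

Here $Z=-8$ and $T^4D(T)=(1-T^2)(1-T/\theta)(1-T^5/\theta^5)$. Lemma~\ref{fac} and \eqref{vals} will give the values of the monic quartic $\Pi$ at the distinct points $0,1,-3,\kappa$ in terms of $u$.

Suppose that $\tau=0$. At $T=\omega\theta$ we have $D=-3$ and $\kappa^2=3$. Hence $u\ne0$, $\Pi(0)=9$ and $\Pi(\kappa)=-48/u$. Interpolation gives
\[e_1=2(u+1)(u+4)/u,\qquad e_2=-6-16/u,\qquad e_3=-3e_1,\qquad e_4=9.\]
With $w=u\rho$, equations \eqref{Z} and \eqref{res} become
\begin{gather*}
w^2-4(u+1)(u+2)w-12u(u^2+6u+4)=0,\\
(w+6u)\bigl(w^2+16w-12(u+1)^2(u+4)^2-36u^2-96u\bigr)=0.
\end{gather*}
If $w=-6u$ then $u=-3$. Otherwise, subtracting the two quadratics gives
\[(u^2+3u+6)w=3(u+4)(u^3+5u^2+10u+4),\]
and eliminating $w$ gives
\[u^2(u^2-2u-4)(u^4+12u^3+57u^2+126u+124)=0.\]
Thus there are finitely many modules. Over $\C$ the coefficient of $w$ above is coprime to the right-hand side, so there are at most seven pairs $(u,w)$, and at most $14$ modules.

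Suppose next that $\tau^2=3$. At $T=-\theta^3$ we have $D=6$ and $\kappa=3-2\tau$. Hence $\Xi\ne0$, so $u^2\ne12$. Put $g=3(1+\tau)(u+2\tau)$ and $m=2u^2+7u+2$. Interpolation gives
\[g\kappa^{-4}\Pi(\kappa X)=gX^4-(12-2\tau m)X^3+(20-6u)X^2-(12+2\tau m)X+3(1-\tau)(u-2\tau).\]
With $w=g\rho/(2\kappa^2)$, equations \eqref{Z} and \eqref{res} become
\begin{gather*}
w^2-2(u^2+3u-1)w-(30u^3+207u^2+462u+360)=0,\\
\begin{split}
w^3&+(3u-10)w^2+3(6u^2-60-m^2)w\\
&-9\bigl((u+6)(m^2+12)+12m(u+2)+(u^2-12)(20-6u)\bigr)=0.
\end{split}
\end{gather*}
The remainder on dividing the second polynomial by the first is
\[-8(u^2-12)\bigl((u+1)(u+2)w-3(u+3)(u^2+6u+4)\bigr).\]
It follows that $u\ne-1,-2$ and that $u$ determines $w$. Substitution in the quadratic gives
\begin{equation}\label{sept}
u\,(u^2+4u+2)\,(u^4+9u^3+30u^2+42u+19)=0.
\end{equation}
Again there are at most $14$ modules for each $\theta$, at most two for each root.

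\subsection{The exceptional modules}

We now show that the root $u=0$, with $w=18$, occurs for every $p\ne2,3$. Let $\lambda=\theta$ have order $12$, and define $V=M/M_0$ by \eqref{M} and \eqref{FG}, with
\[F=\frac{3-2\tau}{3}\begin{pmatrix}1&-6\\2&-3\end{pmatrix},\qquad
G=\frac{5-3\tau}{2}\begin{pmatrix}3&3\\-1&1\end{pmatrix}.\]
The additive commutator of the two integer matrices has determinant $-192$, so $V$ is irreducible. Direct calculation shows that $PQ$ has eigenvalues $9,6+\tau$, that $-9P'Q'$ has eigenvalues $9,6-\tau$, and that
\[\tr PQ'=-4\mu_0\nu_0(1+\tau),\qquad\tr P'Q=-4\mu_0\nu_0(1-\tau).\]
Hence $\dim V^\pm=3$, and \eqref{trace} gives $\tr c^{\pm1}=\theta^{\pm1}$. Lemma~\ref{fac} gives $D(-\theta^3)=6$.

By construction the $\theta$-eigenspace has dimension at least $2$, so $\chi=(T-\theta)^2\chi_4$ with $(c-\theta)\chi_4(c)=0$. The monic quartic $\chi_4$ is determined by $\det c=-1$, the two traces, and its value at $-\theta^3$. These agree with the data for $(T^5-\theta^5)/(T-\theta)$. Therefore $c^5=\theta^5$, and $V$ is admissible.

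The same applies with $F$ and $G$ transposed. We call these modules {\sl exceptional}. By \eqref{petrie} they satisfy
\[\tr\gamma\alpha^{\pm1}=1+\xi^{\pm1},\]
where $\xi=\theta^2$ or $\theta^{-2}$ respectively. By \S\S5.1--5.2 they are precisely the modules of type I with $\tau^2=3$ and $\tr\gamma\alpha+\tr\gamma\alpha^{-1}=3$. They give exactly four projective representations, labelled by the pairs $(\theta^2,\xi)$ of primitive sixth roots of unity.

\subsection{Completion of type I}

First let $k=\C$. For $\tau=0$, the bound $14$ is attained by the four $S^5Y_i$, eight products $Y_i\otimes S^2Y_j$, and the two modules from $\Delta/K_0$.

Sixteen products of a $Y_i$ with a three-dimensional representation of $\Delta/K_1$ or $\Delta/K_2$ also have type I, as do the eight representations from $6.A_6$. These must have $\tau^2=3$. By duality and change of sign, they give $8+4$ modules for each $\theta$ of order $12$.

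None of them is exceptional. Indeed, automorphisms of $\C$ fixing $\theta$ permute the $Y_i$ transitively, so the tensor products lie in orbits of length at least $4$, whereas only two modules have $u=0$. In a module with finite image, $\gamma\alpha=xy$ has real trace, since it is conjugate to its inverse. Thus all $14$ modules are accounted for.

The quartic factor of \eqref{sept} becomes $v^4+v^3-2v-1$ on putting $v=u+2$. This defines the quartic field of discriminant $-275$, so it is irreducible over $\Q(\theta)$. The characters from $6.A_6$ take values in $\Q(\theta,\sqrt2)$. These four modules therefore correspond to the quadratic factor, and the eight tensor products to the quartic factor.

Now let $k=\overline F_p$, and let $V$ have type I. Its $\theta$-eigenspace has dimension exactly $2$. Near $V$, the quadruples of type I are defined by nine equations over $\cal O$ in their $16$ entries:
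\begin{itemize}
\item the two equations $\det(PQ-9)=\det(P'Q'+1)=0$;
\item the vanishing of the four $7\times7$ minors of \eqref{E} at $\theta$ which border a nonzero $6\times6$ minor;
\item three equations fixing the middle coefficients of the quotient of $T^4D(T)$ on division by $(1-T^2)(1-T/\theta)^2$.
\end{itemize}
By \S\S5.1--5.2 the nearby solutions lie in finitely many orbits of $GL_2\times GL_2$, each of dimension $7=16-9$. By Lemma~\ref{lift}, $V$ is the reduction of a complex module of type I, so it is standard or exceptional.

\subsection{Type II}

Suppose first that $\theta$ has order $12$. The two values of $-\omega/\lambda$ are $\theta\zeta^{-1}$, which has a two-dimensional eigenspace, and a number which is not an eigenvalue on $M$. Lemma~\ref{fac}, applied to the second value, gives $\Xi\ne0$. Applied to the first, it shows that $F$ and $G$ both have the eigenvalue $\kappa$. Thus $\Pi=(X-\kappa)^2f(X)$, where the monic quadratic $f$ satisfies the identity
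\[f(-3)+3f(1)-4f(0)=12.\]

Since $U_+-U_-$ is known, \eqref{vals} expresses these three values in terms of $U_+$. After multiplication by $(1+\tau)(U_--6+3\tau)\ne0$, the identity becomes a quadratic equation in $U_+$ with leading coefficient
\[\frac{-96\kappa}{(2+\tau)(3+\kappa)(1-\kappa)}\ne0.\]
Each root determines $f$, and an ordering of the roots of $f$ determines the invariants of $(F,G)$ by \eqref{h}. There are thus at most four solutions, and they lift. Four products of a $Y_i$ with a three-dimensional module from $\Delta/K_1$ or $\Delta/K_2$ account for them.

Now suppose that $\theta^2=-1$. Then $\alpha=\tilde\alpha$, so the two-dimensional summand for $\Delta_0$ lies in $V_1$. It contains a $\lambda$-eigenvector. The $V_2$-component of the corresponding eigenvector in $M$ lies in $V_1\cap V_2$, so it is fixed by ${\bf QP}$. Choose $f,g$ with $f^2=36/(2+\tau)$ and $g^2=4/(2-\tau)$. By \eqref{FG} we obtain $v\ne0$ with
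\[(G+3)(F+3)v=f^2v,\qquad(1-G^{-1})(1-F^{-1})v=g^2v.\]
Similarly $\Delta_1$ gives $v'$, with $F$ and $G$ transposed.

All these eigenspaces are one-dimensional, since $\dim V^\pm=3$. Hence we may assume that $(F+3)v=fv'$, and then $(1-F^{-1})v=gsv'$ for some $s\ne0$. The vectors $v,v'$ are independent by simplicity, and in this basis
\[F=\begin{pmatrix}-3&-4/(gs)\\f&f/(gs)\end{pmatrix},\quad
G=\begin{pmatrix}fs/g&f\\-4s/g&-3\end{pmatrix},\quad
Z=-16+\frac{f^2g^2-48}{fg}\,(s+s^{-1}).\]
Since $\tau^2\ne1$ we have $f^2g^2\ne48$, so \eqref{Z} has at most two solutions $s$, and they lift. They are accounted for by $Y_i\otimes S^2Y_j$ and $Y_j\otimes S^2Y_i$, where $Y_i,Y_j$ are the two modules with $t=\zeta+\zeta^{-1}$. Thus every module of type II is standard.

\section{Representations of degree $7$}

Let $p\ne2,3,5$, and choose the sign so that $\dim V^+=3$. Then $\theta=1$, so $V$ is a linear representation of $\Delta$ with $\tr x=-1$. Its restrictions to $\Delta_0$ and $\Delta_1$ therefore both split as $3+3+1$, or both as $4+3$. In either case $m_1=m_2=2$, and $M_0$ is a trivial module spanned by a vector $(h,0,-h',0)$ with $Ph'=3h$ and $Qh=3h'$.

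In the first case $\dim V^c=3$. Its preimage in $M$ is described by \eqref{E} at $T=1$, with fixed nonzero multiples of $\epsilon h,\epsilon h,\epsilon h',\epsilon h'$ added to the four equations, where $\epsilon$ is a new unknown. This system has nine unknowns and rank $5$. Eliminating $\phi$ and $\psi$ accounts for rank $3$, and leaves one scalar equation involving both $\phi'$ and $\psi'$. If the image of $P'$ were not contained in $\langle h\rangle$, the second equation would impose two further conditions on $(\psi',\epsilon)$, which is too many. Similarly the image of $Q'$ lies in $\langle h'\rangle$. This contradicts simplicity.

In the second case $\zeta$ and $\zeta^{-1}$ have two-dimensional eigenspaces, for a suitable $\zeta$. Put $t=\zeta+\zeta^{-1}$, so that $\tr(c^{\pm1}|M)=t+1$.

Suppose that one of them, say $\lambda=\zeta$, is nondegenerate. At $T=\lambda^{-1}$ we have $a=-1$ and $b=1$ in \eqref{E3}. An eigenvector is then determined by $\sigma=\phi''+\psi''$ and $\delta=\phi-\psi$, which satisfy
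\[F(F-1)\sigma=(F+3)\delta,\qquad G(G-1)\sigma=-(G+3)\delta.\]
Each equation defines a two-dimensional space, so these spaces coincide. The common space is invariant under both $F\oplus F$ and $G\oplus G$, and is not $\sigma=0$, so it has the form $\delta=e\sigma$ for a scalar $e$. Hence
\[\tr F=1+e,\qquad\det F=-3e,\qquad\tr G=1-e,\qquad\det G=3e.\]
Thus $PQ$ has eigenvalues $9$ and $(2+t)^2$, so $\tr FG=4(1-t)^2/(2+t)$. Now \eqref{trace} gives
\begin{equation}\label{seven}
(2-5t)(2+t)e^2=(2-t)(1-t)^2.
\end{equation}
There are at most two solutions, they lift, and there are none if $5t=2$.

Suppose instead that both eigenvalues are degenerate. By Lemma~\ref{deg} the vanishing components are unprimed. Change sign, so that they are primed and $\lambda=-\zeta$. By \S4.2 each of $\lambda^{\pm1}$ gives a pair of lines, preserved by $P$, $Q$ and one of $P',Q'$, on which $PQ=12\mu_0^2$. The two pairs are different, since otherwise either the quadruple is not simple or $\lambda=\lambda^{-1}$. We may therefore take $P=3\mu_0$ and $Q=4\mu_0$.

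At $\lambda^{\pm1}$ the system \eqref{E} now reduces to $P'\psi'=\mp\nu_0\psi'$ and $3Q'\phi'=\mp4\nu_0\phi'$. Neither $P'$ nor $Q'$ is scalar, so their eigenvalues are $\pm\nu_0$ and $\pm4\nu_0/3$. Since $P'Q'$ has the eigenvalue $-1$, we get $\tr P'Q'=-1-(2+t)^2/9$, and this determines $V$. Equation \eqref{trace} then gives $5t=2$, so $p=11$. For this $t$, equation \eqref{seven} has no solution, so $V$ is the only admissible module with its spectrum. It is therefore the sixth symmetric power of a two-dimensional module.

Over $\C$, the two modules $S^6Y_i$ with the given spectrum are consequently nondegenerate at one of $\zeta^{\pm1}$. They are so at both, since some automorphism of $\C$ inverts $\zeta$ and fixes the trace field of $Y_i$. They account for both solutions of \eqref{seven}, so every admissible module of dimension $7$ is standard.

\section{Proof of Theorems 1.1 and 1.3}

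By \S\S3--6, under \eqref{range} every admissible module is standard or exceptional.

Let $\Delta/K$ be as in Theorem~\ref{main}. If $p=0$ we reduce modulo a large prime not dividing $|\Delta/K|$. Passing to a composition factor, we may assume that the representation is irreducible over $\overline F_p$. By Dickson's classification, every nontrivial image of $\Delta$ in $PGL_2(\overline F_p)$ is some $L_2(q)$. If the representation is standard, $K$ therefore contains an intersection of finitely many subgroups listed in~\cite[Theorem~1.1]{JLM}. Since all the quotients are nonabelian and simple, $K$ is one of these subgroups. In particular, the theorem holds for $n\le5$.

It remains to find the image $H$ of an exceptional representation in $PGL_6(\overline F_p)$, where $p\ge5$. Let $F_q=F_p(\omega)$.

If $p=19$, the quartic factor of \eqref{sept} has a root in $\cal O$ reducing to $0$. By \S5.4 the two corresponding modules are tensor products, and their invariants reduce to the exceptional ones. The exceptional modules are therefore standard in this characteristic.

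Conversely, suppose that an exceptional module is a tensor product of modules of dimensions $2$ and $3$. By \S3.1 we can lift both factors, using the same value of $t$. Then $u=0$ is the reduction of a root of the quartic factor, so $p=19$. Assume from now on that $p\ne19$.

The representation is primitive. Otherwise, since $\Delta$ is perfect and has no quotient $A_5$, it would permute six lines as $A_6$. In such an action one of $\Delta_0,\Delta_1$ has a fixed point~\cite[\S8.1]{JLM}. But $SL_2(5)$ cannot preserve a line, since its central involution acts as $-1$.

Let $\tilde H\le SL_6(\overline F_p)$ be the derived group of $\langle x,y,z\rangle$. It is a perfect central extension of $H$, and it contains the scalar $c^{10}=\theta^{10}$ of order $6$. By Clifford theory its normal subgroups are scalar or irreducible. Since $6$ is not a prime power, its Fitting subgroup is scalar. Two components would act in degrees $2$ and $3$, and so would each be normal, giving a tensor decomposition. Thus there is one component, and the perfect almost simple group $H$ is simple.

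By~\cite{HM,Lub} (see also~\cite{BHR}), for $p\ge5$ a finite irreducible quasisimple subgroup of $SL_6(\overline F_p)$ with centre of order $6$ is a natural $SL_6(q_0)$ or $SU_6(q_0)$, or a cover of $A_6$, $A_7$, $L_3(4)$ or $U_4(3)$. The last three have projective representations of degree at most $4$, so they have already been excluded. The six-dimensional representations of $6.A_6$ lift to characteristic $0$ (see~\cite{ModAtl} for $p=5$), so they satisfy $u^2+4u+2=0$, and hence $u\ne0$.

The element $xy\in\tilde H$ and its inverse both have trace $1+\xi$. Hence $\xi\in F_{q_0}$ in both remaining cases, so $q_0\equiv1$ mod~$(3)$ and $q_0\ge q$. This excludes $SU_6(q_0)$, whose centre would have order $2$. The $q$-th power map fixes the label $(\theta^2,\xi)$, so by Lang's theorem $H$ is conjugate into $PGL_6(q)$. Therefore $H\cong L_6(q)$. In particular these four representations are not standard, which proves Theorem~\ref{reps}.

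Two of them have the same kernel if and only if they differ by an automorphism of $L_6(q)$. Elements of $PGL_6(q)$ fix the label, and duality sends it to $(\theta^{-2},\xi)$. When $q=p^2$, the field automorphism sends it to $(\theta^{-2},\xi^{-1})$. There are thus two kernels if $q=p$, and one if $q=p^2$. This proves Theorem~\ref{main}.\hfill$\square$

\section{Normality in $\Omega^+$ and $\Gamma$: proof of Theorem 1.4}

The half-turn $r$ inverts both $c$ and $xy$. It therefore sends the label $(\theta^2,\xi)$ to $(\theta^{-2},\xi)$, as duality does. Hence $K$ is normal in $\Omega^+$, and $r$ acts on $L_6(q)$ as the graph automorphism, modulo $PGL_6(q)$.

The first Coxeter generator of $\Gamma$ fixes $x$ and $z$, and sends $y$ to $zyz$. It sends $c$ to a conjugate of $c^{-1}$, and $\gamma\alpha$ to $\gamma\alpha^{-1}$, so it changes the label to $(\theta^{-2},\xi^{-1})$. If $q=p$ it transposes the two kernels. If $q=p^2$ it normalises $K$, and acts as the field automorphism modulo $PGL_6(q)$.

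The normaliser $N(K)$ in ${\rm Iso}\,{\cal H}^3$ lies in $\Omega$, by results of Derevnin and Mednykh (see~\cite[\S6]{JLM}). It is therefore $\Omega^+$ or $\Omega$ respectively. In each case $N(K)/\Delta$ embeds in ${\rm Out}\,L_6(q)$, so the isometry group $N(K)/K$ is as stated.\hfill$\square$

\section{Table of results}

The table lists all the irreducible complex projective representations of $\Delta$ of degrees $2$ to $7$. Their numbers are in brackets, $i\ne j$ throughout, and $V_3$ denotes any of the eight three-dimensional representations with image $A_6$.

\begin{center}
\begin{tabular}{|c|l|l|c|}
\hline
$n$&Infinite image&Finite image&Total\\
\hline
2&$Y_i$ (4)&&4\\
3&$S^2Y_i$ (4)&$A_6$ (8)&12\\
4&$S^3Y_i$ (4), $Y_i\otimes Y_j$ (6)&$A_6$ (4)&14\\
5&$S^4Y_i$ (4)&$A_6$ (4), $L_2(11)$ (2)&10\\
6&$S^5Y_i$ (4), $Y_i\otimes S^2Y_j$ (12),&$A_6$ (12), $L_2(11)$ (2)&66\\
&$Y_i\otimes V_3$ (32), exceptional (4)&&\\
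7&$S^6Y_i$ (4)&&4\\
\hline
\end{tabular}
\end{center}

\end{document}
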